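\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}

\DeclareMathOperator{\artanh}{artanh}
\newcommand{\dd}{{\rm d}}

\begin{document}
\title{Dissociation by acceleration for arbitrary string motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the largest acceleration that a classical open string can sustain
when its massless ends are pulled along a fixed axis, for any state of the
string and any time dependence of the forces. It equals $1.325/w$, where $w$
is a conserved length which obeys $w^2\geq 2\pi J/T_s$. Above this value the
ends lose contact after an explicitly bounded number of signal exchanges.
With massive ends we obtain the sharp dependence on the spin~$J$ for both
light and heavy quarks, again over all motions.
\end{abstract}

\maketitle

\section{Introduction and summary}

An extended object can only be accelerated so hard before a horizon comes
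between its parts. For relativistic strings this observation goes back at
least to~\cite{FS,Gasperini}. A string suspended from two points at
separation~$L$, both with proper acceleration~$a$, has a static shape only if
$aL\leq 1.325$~\cite{BC}. Peeters and Zamaklar~\cite{PZ} studied the analogous
question for large-spin mesons, modelled by open strings of tension~$T_s$ with
massless ends. They found that rigidly rotating solutions, accelerated along
the rotation axis, exist only if
\begin{equation}
\label{PZ}
a\leq 0.529\sqrt{T_s/J}\,.
\end{equation}

This is a statement about one family of solutions. It does not exclude that a
vibrating string, or a suitably timed force, does better. The evolution above
the bound, the case of a tilted rotation axis and the effect of quark masses
were all left open in~\cite{PZ}.\footnote{The later work on such bounds that
we know of also uses stationary configurations. It covers
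AdS~\cite{PPZ,Tsegelnik}, including a numerical study of finite-mass and
rotating mesons in~\cite{PPZ}, and a background magnetic field~\cite{JK}.
Berenstein and Chung~\cite{BC} analysed the linear stability of the static
string, and suggested that its full evolution might be solvable. Loss of
contact between the ends through world-sheet horizons was seen numerically for
strings in AdS in~\cite{IM}.} Here we treat these questions without an ansatz.
The external forces act on the endpoints, along the $x$~axis. As in~\cite{PZ},
the acceleration of an endpoint means the proper acceleration of its
projection on the $(t,x)$~plane.

Our main result is that, for massless ends, the transverse motion affects the
longitudinal motion through a single conserved number, which we call the
transverse length~$w$. The critical acceleration of \emph{any} state is
\begin{equation}
\label{main}
a_c=\frac{2k}{w}\,,\qquad
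k\equiv\max_\phi\frac{\phi}{\cosh\phi}\approx 0.6627\,.
\end{equation}
Suitable forces sustain $a_c$ forever. If instead both ends accelerate at a
rate of at least $(1+\epsilon)a_c$, a signal can cross the string at most
\begin{equation}
\label{count}
n\leq 3+3.3\,\epsilon^{-1/4}
\end{equation}
times, whatever the initial data. The exponent is optimal. Since
$w^2\geq2\pi J/T_s$, the bound~\eqref{PZ} holds for all motions, and
\eqref{main} is strictly stronger unless the transverse motion is a rigid
rotation. Formula~\eqref{main} also gives the threshold for every tilt of the
rotation axis. For uniformly accelerated ends we derive the final state, which
consists of two straight strings reaching to the horizon.

We then put masses $m_1,m_2$ on the ends, and maximise~$a$ over all motions of
spin~$J$ which stay away from the Rindler horizon. With
$\mu=m_1m_2/(m_1+m_2)$, we find for light and heavy quarks respectively
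\begin{subequations}
\begin{align}
\label{light}
a_{\text{max}}&\simeq 0.529\sqrt{\frac{T_s}{J}}
 \left(1+0.264\,\frac{m_1+m_2}{\sqrt{T_sJ}}\right),\\
\label{heavy}
a_{\text{max}}&\simeq 1.122\left(\frac{\mu T_s}{J^2}\right)^{1/3}.
\end{align}
\end{subequations}
Thus~\eqref{PZ} is not universal. What holds for all masses is the bound
$aw\leq2k$, in the time average. Between the two limits we determine
$a_{\text{max}}$ only up to a constant factor.

\section{Transverse length and angular momentum}

We use the classical Nambu-Goto string in flat space, and set $T_s=1$ in the
derivations. Write $X=(t,x)$, and let $Y$ denote the two transverse
coordinates. In conformal gauge the general solution is
\begin{equation}
\label{general}
(X,Y)=\tfrac12(A,f)(\tau+\sigma)+\tfrac12(B,g)(\tau-\sigma)\,.
\end{equation}
Here $(A,f)$ and $(B,g)$ are future-directed null curves, which we take to be
piecewise smooth. We can therefore introduce rapidities $\alpha,\beta$ by
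\begin{equation}
\begin{aligned}
A'&=|f'|\,(\cosh\alpha,\sinh\alpha)\,,\\
B'&=|g'|\,(\cosh\beta,\sinh\beta)\,.
\end{aligned}
\end{equation}
At a zero of $f'$ the rapidity diverges, but $|f'|\alpha$ tends to zero, and
similarly for~$g'$.

Consider a space-like slice running from end~1 to end~2. An element of it has
transverse extent $\dd Y=\frac12(\dd f+\dd g)$ and transverse momentum
$\dd\Pi=\frac12(\dd f-\dd g)$. We define the transverse length as
\begin{equation}
w=\int\dd\ell\,,\qquad \dd\ell=\tfrac12\big(|\dd f|+|\dd g|\big)\,.
\end{equation}

Massive ends carry transverse momenta $p_1,p_2$ of their own; for massless
ends $p_i=0$. We count the ends as parts of the slice on which $Y$ is constant
and $\Pi$ changes linearly by~$p_i$. Forces along~$x$ conserve the total
transverse momentum, which we take to vanish. The accumulated momentum~$\Pi$
then runs from zero to zero, and the conserved angular momentum about the
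$x$~axis is
\begin{equation}
\label{J}
J=\int Y\times\dd\Pi=\int\Pi\times\dd Y\,.
\end{equation}
We orient the plane such that $J\geq0$.

The two curves $Y\pm\Pi$ have common initial and final points, so together
they form a closed curve.\footnote{This is the transverse part of the
``directrix'' familiar from string models of hadrons; see~\cite{Artru}. The
argument that follows is a version of the standard one for the classical Regge
bound.} Its length is $2(w+|p_1|+|p_2|)$, and its signed area is
$\int(Y\times\dd\Pi+\Pi\times\dd Y)=2J$. Every closed plane curve obeys
$(\text{length})^2\geq4\pi|\text{signed area}|$, with equality only for a
circle traversed once~\cite{Osserman}. Hence
\begin{equation}
\label{iso}
w+|p_1|+|p_2|\geq w_0\equiv\sqrt{2\pi J}\,.
\end{equation}
Along the string itself, $|\dd Y|$ and $|\dd\Pi|$ are at most~$\dd\ell$. In
particular $|\Pi|\leq|p_i|+\ell$, with $\ell$ measured from end~$i$. Together
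with~\eqref{J} this gives three further inequalities,
\begin{equation}
\label{elem}
|Y_1-Y_2|\leq w,\quad |p_1+p_2|\leq w,\quad J\leq|p_i|w+\tfrac12w^2.
\end{equation}

Throughout, $u\approx1.1997$ denotes the root of $u\tanh u=1$. The maximum
in~\eqref{main} is attained at $\phi=u$, and $k=1/\sinh u$.

\section{Mesons with massless quarks}

\subsection{Solution for arbitrary forces}

Since no force acts in the transverse plane, $Y$ obeys Neumann conditions at
both ends. These imply that $g=f$, and that $f$ is a closed curve whose period
is twice the width of the strip. Any slice covers this curve exactly once, so
$w$ is half its length. It is therefore conserved, whatever the forces do.

We use the residual conformal freedom to parametrise $f$ by arc length, so
that $0\leq\sigma\leq w$. At the two ends we define $\theta_i(\tau)$ and
$\phi_i(\tau)$ by
\begin{equation}
\label{refl}
\begin{aligned}
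\beta(\tau)&=\theta_1+\phi_1\,, &\alpha(\tau)&=\theta_1-\phi_1\,,\\
\alpha(\tau+w)&=\theta_2+\phi_2\,, &\beta(\tau-w)&=\theta_2-\phi_2\,.
\end{aligned}
\end{equation}
The left column contains the outgoing waves and the right column the incoming
ones. From~\eqref{general} we find at end~$i$
\begin{equation}
\begin{aligned}
\partial_\tau X&=\cosh\phi_i\,(\cosh\theta_i,\sinh\theta_i)\,,\\
(-1)^i\partial_\sigma X&=\sinh\phi_i\,(\sinh\theta_i,\cosh\theta_i)\,.
\end{aligned}
\end{equation}
So the projected endpoint has rapidity~$\theta_i$ and proper time
$\dd s_i=\cosh\phi_i\,\dd\tau$, and the force applied to it is
$T_s\tanh\phi_i$.\footnote{If $f'$ has zeros, arc length is not a regular
coordinate. The relations then hold for almost every~$\tau$, the rapidities
remain integrable, and $\dd s_i\geq\cosh\phi_i\,\dd\tau$. This is all that the
upper bounds below require.} Eliminating $\alpha$ and $\beta$ reduces the
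equations of motion to
\begin{equation}
\label{delay}
\theta_2(\tau+w)-\theta_1(\tau)=\phi_2(\tau+w)+\phi_1(\tau)\,,
\end{equation}
and the same relation with $1\leftrightarrow2$. Conversely, any solution of
these relations and any closed curve~$f$ of length~$2w$ define a string motion
through~\eqref{refl} and~\eqref{general}.

The simplest solution has constant $\phi_i=\phi$ and
$\theta_i=\theta=2\phi\tau/w$. Up to a translation it reads
\begin{equation}
\label{steady}
X=\frac{w}{2\phi}\cosh\!\Big[\phi\Big(\frac{2\sigma}{w}-1\Big)\Big]
 (\sinh\theta,\cosh\theta)\,.
\end{equation}
Both ends move on one hyperbola, with acceleration
\begin{equation}
\label{asteady}
a=\frac{2\phi}{w\cosh\phi}\,.
\end{equation}
When $f$ is a circle this is the solution of~\cite{PZ}, but $f$ may have any
shape.

Every state can be brought into the motion~\eqref{steady}. Indeed, choosing
the forces amounts to choosing the outgoing waves. If we set both of them
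equal to $\phi\,(2\tau/w+1)$ for $\tau>0$, then \eqref{steady} holds for
$\tau>w$. Taking $\phi=u$, we see that every state can sustain the
acceleration $a_c=2k/w$.

\subsection{Critical acceleration}

Let us now show that nothing does better. Consider first the mean rapidity of
the string, $\Theta=\frac1{2w}\int_0^w(\alpha+\beta)\,\dd\sigma$.
By~\eqref{refl} it obeys $w\,\dd\Theta=(\phi_1+\phi_2)\,\dd\tau$. Since
$\phi_i\leq k\cosh\phi_i$, we obtain for arbitrary forces
\begin{equation}
\dd\Theta\leq a_c\,\frac{\dd s_1+\dd s_2}{2}\,.
\end{equation}
Endpoints which accelerate faster than $a_c$ thus leave the string behind.

To find how long this can last, rescale lengths so that $w=1$. Suppose that
$\dd\theta_i/\dd s_i\geq 2k(1+\epsilon)$ at both ends for
$0\leq\tau\leq\Delta$, with $\epsilon>0$ and $\Delta>1$. Put
$\phi=\frac12(\phi_1+\phi_2)$. Adding the two relations~\eqref{delay} and
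using the convexity of $\cosh$ gives, for $0\leq\tau\leq\Delta-1$,
\begin{equation}
\frac{\phi(\tau)+\phi(\tau+1)}2\geq
 k(1+\epsilon)\int_\tau^{\tau+1}\!\cosh\phi\,.
\end{equation}
The function $k\cosh\phi-\phi$ has a double zero at $\phi=u$, and its second
derivative is at least~$k$. In terms of $q=\phi-u$ it follows that
\begin{equation}
\label{qineq}
\frac{q(\tau)+q(\tau+1)}2-\int_\tau^{\tau+1}\!q\geq
 k\int_\tau^{\tau+1}\!\Big(\epsilon+\frac{q^2}2\Big)\,.
\end{equation}

We eliminate $q$ with a test function, as is common in blow-up
problems~\cite{MP}. Let $\psi=\sin^4\nu\tau$ on $[0,\Delta-1]$, with
$\nu=\pi/(\Delta-1)$, and let $\psi=0$ elsewhere. Define
\begin{equation}
\begin{aligned}
\bar\psi(\tau)&=\int_0^1\psi(\tau-\lambda)\,\dd\lambda\,,\\
D(\tau)&=\tfrac12\big[\psi(\tau)+\psi(\tau-1)\big]-\bar\psi(\tau)\\
 &=\tfrac12\int_0^1\lambda(1-\lambda)\,\psi''(\tau-\lambda)\,\dd\lambda\,.
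\end{aligned}
\end{equation}
Integrating~\eqref{qineq} against $\psi$ gives
$\int qD\geq k\int\bar\psi\,(\epsilon+q^2/2)$. Completing the square in~$q$,
and using $\int\bar\psi=\int\psi$, we arrive at
\begin{equation}
2k^2\epsilon\int\psi\leq\int\frac{D^2}{\bar\psi}
 \leq\frac1{120}\int\frac{\psi''^{\,2}}{\psi}\,.
\end{equation}
The second step is the Cauchy-Schwarz inequality in~$\lambda$, together with
$\frac14\int_0^1\lambda^2(1-\lambda)^2\dd\lambda=\frac1{120}$. Now
$\psi''^{\,2}/\psi=\nu^4(4+8\cos2\nu\tau)^2$ has mean value $48\nu^4$, while
$\psi$ has mean value~$3/8$. Hence $15k^2\epsilon\leq8\nu^4$, or
\begin{equation}
\label{life}
\Delta\leq1+\pi\Big(\frac{8}{15k^2\epsilon}\Big)^{1/4}
 <1+3.3\,\epsilon^{-1/4}\,.
\end{equation}
No property of the initial data has entered, other than the value of~$w$.

A signal needs one unit of $\tau$ to cross the string. Suppose that it starts
at $\tau=0$ and crosses $n$~times, and that each end has acceleration at least
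$(1+\epsilon)a_c$ between the signal's first and last visit to it. Then both
ends do so for $1\leq\tau\leq n-1$. Setting $\Delta=n-2$ in~\eqref{life}
proves~\eqref{count}. At one percent above threshold, for instance, there are
at most 13~crossings.

The exponent cannot be improved. For $\epsilon\leq\frac14$, take at both ends
$q=18\epsilon\tau^2$ and $\dd\theta/\dd\tau=2\phi+6\epsilon$, which
solves~\eqref{delay}. As long as $q\leq\sqrt\epsilon$ we have
$k\cosh\phi\leq2$, and therefore
\begin{equation}
2k(1+\epsilon)\cosh\phi\leq2\phi+2q^2+4\epsilon\leq\dd\theta/\dd\tau\,.
\end{equation}
This motion keeps an acceleration of at least $(1+\epsilon)a_c$ over an
interval $\Delta=\frac{\sqrt2}{3}\,\epsilon^{-1/4}$.

We conclude that~\eqref{main} is the exact threshold. Using~\eqref{iso} and
restoring the tension,
\begin{equation}
\label{acJ}
a_c=\frac{2k}{w}\leq k\sqrt{\frac{2T_s}{\pi J}}
 \approx0.529\sqrt{\frac{T_s}{J}}\,,
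\end{equation}
with equality only if $f$ is a circle. Transverse vibrations at fixed~$J$
always lower the threshold, and $a_c$ is finite even for $J=0$. We also see
that the critical solution of~\cite{PZ} is unstable, as was expected there,
because an arbitrarily small increase of its size makes $\epsilon$ positive.

\subsection{Arbitrary angle}

Suppose that before the forces are switched on the meson rotates rigidly, with
total spin $J_{\text{tot}}=\pi R^2/2$ about an axis at an angle~$\chi$ to the
$x$~axis. Both null curves in~\eqref{general} are then given by
\begin{equation}
R\,(\lambda,\ \sin\chi\sin\lambda,\ \cos\chi\sin\lambda,\ \cos\lambda)\,.
\end{equation}
The forces do not conserve the spin components orthogonal to~$x$, which was
the obstacle noted in~\cite{PZ}. They do conserve~$w$. The curve~$f$ is an
ellipse, and $w=2R\,\mathcal{E}(\chi)$ with
\begin{equation}
\mathcal{E}(\chi)=\int_0^{\pi/2}\!\sqrt{1-\sin^2\!\chi\cos^2\!\lambda}\;
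 \dd\lambda\,.
\end{equation}
The largest acceleration which this meson can sustain is therefore
\begin{equation}
\label{angle}
a_c(\chi)=\frac{k}{\mathcal{E}(\chi)}\sqrt{\frac{\pi T_s}{2J_{\text{tot}}}}\,.
\end{equation}
The coefficient of $\sqrt{T_s/J_{\text{tot}}}$ grows from $0.529$ at $\chi=0$
to $0.831$ for acceleration in the rotation plane. In the latter case the
ellipse degenerates, and the motion which attains the bound has kinks. The
rough causality estimate given for this case in~\cite{PZ} was
$\sqrt{\pi/8}\approx0.627$.

\subsection{The final state}

Let both ends now be held on the hyperbola $x^2-t^2=a^{-2}$ for all later
times, with $a>a_c$, and let the initial rapidities be bounded. We use Rindler
coordinates $X=\xi(\sinh\eta,\cosh\eta)$, and write
$\sigma^\pm=\tau\pm\sigma$. By~\eqref{refl},
\begin{equation}
\begin{aligned}
\dd\theta_1/\dd\tau&=a\cosh\big(\theta_1-\alpha(\tau)\big)\,,\\
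\dd\theta_2/\dd\tau&=a\cosh\big(\theta_2-\beta(\tau-w)\big)\,.
\end{aligned}
\end{equation}
These equations determine the outgoing waves from the incoming ones. They can
be solved in steps of length~$w$ until one of the $\theta_i$ diverges, and
by~\eqref{life} this must happen. Say that $\theta_1$ diverges first, at
$\tau=\tau_1$. The equation for $\theta_2$ is then defined up to $\tau_1+w$.

The function $U=t-x$ increases strictly with both $\sigma^+$ and $\sigma^-$,
and it equals $-e^{-\theta_i}/a$ at the ends. It thus tends to zero at the
corner $\sigma^+=\sigma^-=\tau_1$, and has a positive limit on the rest of the
line $\sigma^-=\tau_1$. End~2 has $U<0$, so it cannot reach this line. Hence
$\theta_2$ diverges as well, at some $\tau_2$ with
$\tau_1\leq\tau_2<\tau_1+w$.

The world-sheet is therefore the region $\sigma^-<\tau_1$,
$\sigma^+<\tau_2+w$. On its two future edges $U>0$, except at the two corners
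where they meet the ends. So the middle of the string crosses the Rindler
horizon. A signal sent from end~1 after $\tau_2-w$, or from end~2 after
$\tau_1-w$, never reaches the other end. Both moments occur at finite proper
time. The incoming waves stay bounded at the corners, so $\phi_i\to\infty$ and
the force on each end tends to~$T_s$.

Finally, fix any $0<\xi_0<1/a$ and consider the part of the string with
$\xi\geq\xi_0$ as $\eta\to\infty$. There $t+x\to\infty$, which forces
$(\sigma^+,\sigma^-)$ towards a future edge. Also $U<0$, which forces it
towards one of the two corners. This part of the string thus shrinks onto two
lines of constant~$Y$, running from the endpoints towards the horizon. That is
the shape conjectured in~\cite{PZ}. However, the transverse length of these
two pieces tends to zero, and so does their angular momentum. In the limit,
none of the spin remains at any fixed distance outside the horizon.

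\section{Mass dependent critical acceleration}

In this section the ends carry point masses $m_i>0$~\cite{CT}, which is the
usual flat-space model for holographic mesons with constituent quark
masses~\cite{KPSV}. The ends are held at $\xi=1/a$ and move freely in~$Y$. We
call a motion \emph{bound} if $\xi$ has a positive lower bound on the string
for $\eta\geq0$. We define $a_{\text{max}}$ as the supremum of~$a$ over bound
motions with a given $J>0$. A dot denotes the derivative with respect to
$s=\eta/a$, so that $v_i=\dot Y_i$ and $p_i=m_iv_i/(1-v_i^2)^{1/2}$.

\subsection{Rotating solutions}

Lower bounds on $a_{\text{max}}$ come from combining~\eqref{steady} with
\begin{equation}
Y=R\sin\Big(\frac\sigma R-\zeta_1\Big)
 \Big(\cos\frac\tau R,\ \sin\frac\tau R\Big)\,,
\end{equation}
where $w=R(\zeta_1+\zeta_2)$. The acceleration is again~\eqref{asteady}, and
$|v_i|=\sin\zeta_i/\cosh\phi$. The endpoint equations
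$\dd p_i/\dd\tau=-(-1)^i\partial_\sigma Y$ and the spin become
\begin{equation}
\label{rigid}
\begin{aligned}
R\cos\zeta_i&=\frac{m_i\sin\zeta_i}{\sqrt{\cosh^2\phi-\sin^2\zeta_i}}\,,\\
J&=\frac{R^2}2\sum_i\big(\zeta_i+\sin\zeta_i\cos\zeta_i\big)\,.
\end{aligned}
\end{equation}
For any $\phi,R>0$ the first equation fixes $\zeta_i\in(0,\pi/2)$. The spin
then increases from zero to infinity with~$R$, and the total transverse
momentum vanishes.

For $\phi=u$ we have $a=2k/w$. Equations~\eqref{rigid} give $J\geq Rw/2$ and
$\zeta_i\leq\min\{\pi/2,\,3R/m_i\}$. It follows that $w^2\leq2\pi J$ and
$w^3\leq12J^2/\mu$, so that
\begin{equation}
\label{lower}
a_{\text{max}}\geq\frac\Lambda2\,,\quad
\Lambda\equiv\max\bigg\{\sqrt{\frac{T_s}J},
 \Big(\frac{\mu T_s}{J^2}\Big)^{1/3}\bigg\}\,.
\end{equation}

\subsection{A bound for all masses}

For a general motion $w$ is no longer conserved. We replace the mean rapidity
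by
\begin{equation}
M=\frac12\int\big[(\eta-\alpha)|\dd f|+(\eta-\beta)|\dd g|\big]\,,
\end{equation}
evaluated on slices of constant~$\eta$. In the inertial frame of
rapidity~$\eta$, an element of the string has energy
$\dd E=\frac12[\cosh(\eta-\alpha)|\dd f|+\cosh(\eta-\beta)|\dd g|]$. The boost
charge $\int\xi\,\dd E$, including the endpoint energies, is conserved because
the external forces are normal to the hyperbola. For a bound motion the total
energy in this frame is therefore bounded, and so are $M$, $w$ and the~$p_i$.

To compute $\dot M$, consider one end in the same frame. Let $N_+$ and $N_-$
be the $s$-derivatives of the outgoing and incoming null curves. Then
$\frac12(N_++N_-)=(1,0,v)$, while $\frac12(N_--N_+)$ is the force exerted by
the string on the end. Call its $x$~component $-h$ and its transverse part
$F=\dot p$. The conditions $N_\pm^2=0$ give
\begin{equation}
\label{null}
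\begin{aligned}
N_\pm&=(e_\pm,\ \pm h,\ v\mp F)\,,\qquad e_\pm=1\mp v\cdot F\,,\\
h^2&=1-v^2-F^2+(v\cdot F)^2\leq(1-v^2)(1-F^2)\,.
\end{aligned}
\end{equation}
In particular $|F|\leq1$. The outgoing wave enters the slice with rapidity
$\eta+\artanh(h/e_+)$, and the incoming wave leaves it with rapidity
$\eta-\artanh(h/e_-)$. Their transverse arc lengths do so at the rates
$(e_\pm^2-h^2)^{1/2}$. Hence
\begin{equation}
\label{balance}
\dot M=aw-S_1-S_2\,,\qquad S=\sum_\pm\frac{e_\pm}2\,G\Big(\frac h{e_\pm}\Big),
\end{equation}
where $G(y)=\sqrt{1-y^2}\,\artanh y$.

For $y=\tanh\phi$ we have $G=\phi/\cosh\phi$ and
$G'=\cosh\phi-\phi\sinh\phi$. So $G$ is odd, and concave on $[0,1]$. As
$e_++e_-=2$, Jensen's inequality gives $S\leq G(|h|)$. By~\eqref{null},
$1-h^2$ is at least as large as both $v^2$ and $F^2$. We conclude that
\begin{equation}
\label{Sbound}
S\leq H(|v|)\,,\qquad S\leq H(|F|)\,,
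\end{equation}
where $H(y)$ is the maximum of $\phi/\cosh\phi$ subject to $\cosh\phi\leq1/y$.
Explicitly, $H=k$ for $y\leq1/\cosh u$. For larger $y=1/\cosh\phi$ one has
$H=\phi/\cosh\phi$.

Since $M$ is bounded and $S_i\leq k$, every bound motion obeys
\begin{equation}
\limsup_{s\to\infty}\frac1s\int_0^s w\,\dd s'\leq\frac{2k}a\,.
\end{equation}
This holds for all masses, and it is saturated by the rotating solutions with
$\phi=u$. By~\eqref{elem} the same bound applies to the mean separation of the
quarks.

To bring in the spin, we use the virial $V=\frac12(p_1-p_2)\cdot(Y_1-Y_2)$,
which is also bounded. It obeys
\begin{equation}
\dot V\geq K-\bar Fw\,,\qquad K=\tfrac12(p_1-p_2)\cdot(v_1-v_2)\,,
\end{equation}
with $\bar F=\frac12(|F_1|+|F_2|)\leq1$. We need two lower bounds on~$K$,
\begin{equation}
\label{K}
K\geq-\frac w2\,,\qquad
K\geq\frac{Q^2}{\sqrt{\mu^2+Q^2}}\quad\text{if }Q\equiv\frac Jw-w\geq0\,.
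\end{equation}
The first follows from $2K\geq(|p_1|-|p_2|)(|v_1|-|v_2|)$ and~\eqref{elem}.
For the second, write $K=\sum_i[p_i-\frac12(p_1+p_2)]\cdot v_i$, so that
$K\geq\sum_i(|p_i|-w/2)|v_i|$. By~\eqref{elem} we have $|p_i|-w/2\geq Q$.
Since $m_i\geq\mu$, this also gives $|v_i|\geq(Q/m_i)(1+Q^2/\mu^2)^{-1/2}$,
and the claim follows.

These bounds imply $2w+K\geq1/\Lambda$. For $w\Lambda\geq1$ this follows from
the first one. For $\frac12\leq w\Lambda\leq1$ it follows from $K\geq0$. For
$w\Lambda\leq\frac12$ we have $Q\geq\frac32J\Lambda$, hence
$Q\Lambda\geq\frac32$ and $Q^2\Lambda/\mu\geq\frac94$, which gives
$K\Lambda\geq1$. Therefore
\begin{equation}
\dot M+\frac a3\dot V\geq\frac a3(2w+K)-2k\geq\frac a{3\Lambda}-2k\,.
\end{equation}
For a bound motion the right-hand side cannot be positive, so
$a\leq6k\Lambda$. Together with~\eqref{lower}, we find for all masses and
spins
\begin{equation}
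\label{allm}
\tfrac12\Lambda\leq a_{\text{max}}\leq4\Lambda\,.
\end{equation}

\subsection{Light quarks}

Let $\delta=(m_1+m_2)/w_0$ be small. For $\phi=u$, equations~\eqref{rigid}
give $\zeta_i=\pi/2-km_i/R+O(\delta^3)$ and $\pi R/w_0=1+O(\delta^3)$. The
rotating solution thus has $w/w_0=1-k\delta+O(\delta^3)$, and acceleration
$a=(2k/w_0)(1+k\delta+O(\delta^2))$.

For the matching upper bound we show that, at every instant of any motion,
\begin{equation}
\label{claim}
S_1+S_2\leq bw\,,\qquad b=\frac{2k}{w_0}\big(1+k\delta+C\delta^2\big)\,,
\end{equation}
for a suitable constant~$C$. As a function of $z=|p|/m$, the quantity $H(|v|)$
equals $k$ for $z\leq k$. For larger $z=1/\sinh\phi$ it equals
$\phi/\cosh\phi$, which falls off from a nondegenerate maximum.
So~\eqref{Sbound} gives a numerical constant $c>0$ such that
\begin{equation}
S_i\leq k-c\min\big\{(z_i-k)_+^2,1\big\}\,,\qquad S_i\leq\frac{m_i}{|p_i|}\,,
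\end{equation}
where $(\cdot)_+$ denotes the positive part.

Suppose first that $b|p_i|\leq c$ at both ends. Maximising over $z_i$ gives
$S_i+b|p_i|\leq k+kbm_i+(bm_i)^2/4c$. For large enough~$C$ and small~$\delta$,
the sum of the two right-hand sides is at most~$bw_0$. Then~\eqref{claim}
follows from~\eqref{iso}.

Otherwise the end with the larger momentum has $S=O(\delta)$. Let $p$ be the
smaller of the~$|p_i|$. By~\eqref{elem}, $w\geq(p^2+w_0^2/\pi)^{1/2}-p$. If
$p\leq w_0/20$, this gives $w\geq0.51\,w_0$, and so
$bw\geq1.02\,k\geq S_1+S_2$. If $p\geq w_0/20$, it gives $pw\geq w_0^2/40$,
and so $bw\geq kw_0/(20p)\geq(m_1+m_2)/p\geq S_1+S_2$. This
proves~\eqref{claim}.

It follows that $\dot M\geq(a-b)w$. For a bound motion the $p_i$ are bounded,
so \eqref{elem} keeps $w$ away from zero. Hence $a\leq b$, and
\begin{equation}
a_{\text{max}}=\frac{2k}{w_0}\big(1+k\delta+O(\delta^2)\big)\,,
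\end{equation}
which is~\eqref{light}.

\subsection{Heavy quarks}

For $\mu^2\gg J$ the optimal rotating solution no longer has $\phi=u$. Let
$\phi_*\approx0.990$ be the root of $\phi\tanh\phi=3/4$. Define
$F_*=1/\cosh\phi_*\approx0.653$, $H_*=\phi_*F_*\approx0.646$ and
\begin{equation}
w_*=\Big(\frac{J^2}{\mu F_*}\Big)^{1/3},\quad
a_*=\frac{2H_*}{w_*}\,,\quad \kappa=\frac{w_*^2}J\,.
\end{equation}
The parameter $\kappa\sim(J/\mu^2)^{1/3}$ is small. For $\phi=\phi_*$,
equations~\eqref{rigid} give $\zeta_i=R/(m_iF_*)$, $w=R^2/(\mu F_*)$ and
$J=Rw$, with relative errors $O(\kappa^2)$. This solution therefore has
$a=a_*(1+O(\kappa^2))$.

For the upper bound we use the second inequality in~\eqref{Sbound}. Where $H$
is not constant, i.e.~for $\phi<u$, one has $H'=\phi-\coth\phi$ and
\begin{equation}
HH''=-\phi\coth^3\phi\leq-\coth^2\phi\leq-H'^{\,2}\,.
\end{equation}
As $H'$ is continuous at $\phi=u$, the function $H^2$ is concave on $[0,1]$.
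The same then holds for $H$ and $H^{3/2}$. Concavity of~$H$ gives
$S_1+S_2\leq2H(\bar F)$. The definition of $\phi_*$ is equivalent to
$3F_*H'(F_*)=-H_*$. Bounding $H^{3/2}$ by its tangent at~$F_*$, we thus get for
any $r>0$
\begin{equation}
\label{tangent}
\frac{H(\bar F)}{H_*}\leq\Big(\frac{3F_*-\bar F}{2F_*}\Big)^{2/3}
 \leq r\Big(1-\frac{\bar F}{3F_*}\Big)+\frac1{3r^2}\,.
\end{equation}
The last step is the inequality of arithmetic and geometric means. On the
other hand, with $r=w/w_*$,
\begin{multline}
\label{comb}
\frac1{2H_*}\Big(\dot M+\frac{a_*}{3F_*}\dot V\Big)\geq
 \Big(\frac a{a_*}-1\Big)r\\
 +\bigg[r\Big(1-\frac{\bar F}{3F_*}\Big)+\frac K{3F_*w_*}
 -\frac{H(\bar F)}{H_*}\bigg]\,.
\end{multline}
The second bound in~\eqref{K} implies
$K/(F_*w_*)\geq z^2(1+\kappa^2z^2)^{-1/2}$ whenever $z=1/r-\kappa r$ is
positive. For $\frac13\leq r\leq5$ this equals $r^{-2}-O(\kappa)$, so
by~\eqref{tangent} the square bracket is at least $-O(\kappa)$. For
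$r\leq\frac13$ the bracket is at least $3-k/H_*-O(\kappa)>1$. For $r\geq5$ the
first bound in~\eqref{K} shows that it is at least
$5\,[1-1/(2F_*)]-k/H_*>0.1$.

If $a/a_*-1$ exceeds a fixed multiple of~$\kappa$, the right-hand side
of~\eqref{comb} therefore has a positive lower bound. This is impossible for a
bound motion. Hence
\begin{equation}
a_{\text{max}}=\frac{2\phi_*}{(\cosh\phi_*)^{4/3}}
 \Big(\frac{\mu T_s}{J^2}\Big)^{1/3}\big(1+O(\kappa)\big)\,,
\end{equation}
which is~\eqref{heavy}.

Rigid rotation is thus optimal in both limits, to the orders stated. We have
not shown that it is optimal at intermediate masses, where~\eqref{allm} leaves
a constant factor open. Our arguments also rely on flat space and on a fixed
direction of the force. Extending them to a warped holographic background,
where left- and right-moving waves interact, remains an open problem.

\begin{thebibliography}{99}
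\bibitem{FS} V.~P.~Frolov and N.~S\'anchez, ``Instability of accelerated
strings and the problem of limiting acceleration,'' Nucl.\ Phys.\ B
\textbf{349}, 815 (1991).
\bibitem{Gasperini} M.~Gasperini, ``Causal horizons, accelerations and
strings,'' Gen.\ Rel.\ Grav.\ \textbf{24}, 219 (1992).
\bibitem{BC} D.~Berenstein and H.-J.~Chung, ``Aspects of open strings in
Rindler space,'' arXiv:0705.3110.
\bibitem{PZ} K.~Peeters and M.~Zamaklar, ``Dissociation by acceleration,''
arXiv:0711.3446.
\bibitem{PPZ} A.~Paredes, K.~Peeters and M.~Zamaklar, ``Temperature versus
acceleration: the Unruh effect for holographic models,'' arXiv:0812.0981.
\bibitem{Tsegelnik} N.~Tsegelnik, ``The static heavy quark-antiquark potential
within string theory in arbitrary stationary backgrounds,'' arXiv:2601.10668.
\bibitem{JK} C.~V.~Johnson and A.~Kundu, ``Meson spectra and magnetic fields
in the Sakai-Sugimoto model,'' arXiv:0904.4320, appendix~D.
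\bibitem{IM} T.~Ishii and K.~Murata, ``Dynamical AdS strings across
horizons,'' arXiv:1512.08574.
\bibitem{Artru} X.~Artru, ``Classical string phenomenology. How strings
work,'' Phys.\ Rept.\ \textbf{97}, 147 (1983).
\bibitem{Osserman} R.~Osserman, ``The isoperimetric inequality,'' Bull.\
Amer.\ Math.\ Soc.\ \textbf{84}, 1182 (1978).
\bibitem{MP} E.~Mitidieri and S.~I.~Pohozaev, ``A priori estimates and blow-up
of solutions to nonlinear partial differential equations and inequalities,''
Proc.\ Steklov Inst.\ Math.\ \textbf{234}, 1 (2001).
\bibitem{CT} A.~Chodos and C.~B.~Thorn, ``Making the massless string
massive,'' Nucl.\ Phys.\ B \textbf{72}, 509 (1974).
\bibitem{KPSV} M.~Kruczenski, L.~A.~Pando Zayas, J.~Sonnenschein and D.~Vaman,
``Regge trajectories for mesons in the holographic dual of large-$N_c$ QCD,''
arXiv:hep-th/0410035.
\end{thebibliography}

\end{document}
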